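\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cx}{\mathcal{C}}

\title{Generalized Self-Concordant Functions:\\ The Oracle Complexity of Newton-Type Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many second-order oracle calls are needed to minimize an $(M,\nu)$-generalized self-concordant function in the sense of Sun and Tran-Dinh, for every order $\nu\in[2,3]$. Let $R$ bound the initial distance to a solution, let $\Delta$ bound the initial objective gap, and put $K=MR^{3-\nu}\Delta^{(\nu-2)/2}$ and $L=\ln(\Delta/\eps)$.
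First, we design a proximal Newton method for composite problems that uses no momentum and needs only $M$ and $\nu$. For $2<\nu<3$, it finds an $\eps$-solution in $O(K^{2/(5-\nu)}+\ln L)$ calls.
Next, we prove that no deterministic method does better.
Then, for standard self-concordant functions ($\nu=3$), we show that the classical bound $O(M^2\Delta+\ln L)$ of the damped Newton method is optimal.
Finally, for $\nu=2$, our method needs $O((KL)^{2/3}+L)$ calls. This improves on the known accelerated schemes, and we match the complexity of the method from below up to a factor $(\ln K)^{2/3}$.
\end{abstract}

\section{Introduction}
Self-concordance \cite{NN94} gives Newton's method a global iteration bound that involves neither a Lipschitz constant nor a condition number. Many losses in statistics and machine learning, such as the logistic, exponential, and reciprocal ones, are not self-concordant. They satisfy similar inequalities with other exponents, and it is natural to ask for the best global bound that such an inequality implies.

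\paragraph{Motivation:}
Extending an idea of Bach \cite{Bach}, Sun and Tran-Dinh \cite{STD} call a convex function $f$, of class $C^3$ on its open domain, \emph{$(M,\nu)$-generalized self-concordant} if
\begin{equation}\label{eq:gsc}
|\nabla^3f(x)[v,u,u]|\le M\norm{u}_x^2\norm{v}_x^{\nu-2}\norm{v}_2^{3-\nu}\qquad\text{for all }x\in\dom f,\ u,v\in\R^p,
\end{equation}
where $\norm{u}_x^2:=\ip{\nabla^2f(x)u,u}$. Their main results \cite[Theorems 2 and 5]{STD} give, for $\nu\in[2,3]$, an explicit step-size with which the (proximal) Newton method decreases the objective and converges quadratically near a nondegenerate solution. These theorems do not bound the number of iterations from an arbitrary starting point.

\paragraph{Our goals:}
We consider the problem
\begin{equation}\label{eq:prob}
F^\star:=\min_{x\in\R^p}\big\{F(x):=f(x)+g(x)\big\},
\end{equation}
where $f$ is closed and satisfies \eqref{eq:gsc} with $M>0$ and $\nu\in[2,3]$, and $g$ is proper, closed, and convex. We are given $x^0\in\dom F$ and assume only that a solution $x^\star$ exists. Let $R\ge\norm{x^0-x^\star}_2$ and $\Delta\ge F(x^0)-F^\star$. We seek an \emph{$\eps$-solution}, that is, a point with $F(x)-F^\star\le\eps$. The scale-free parameters of this task are
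\begin{equation}\label{eq:KL}
K:=MR^{3-\nu}\Delta^{\frac{\nu-2}{2}}\qquad\text{and}\qquad L:=\ln(\Delta/\eps).
\end{equation}
We also write $\Lambda:=1+|\ln(K^2/L)|$. An \emph{oracle call} at $x$ returns $f(x)$, $\nabla f(x)$, and $\nabla^2f(x)$, or reports that $x\notin\dom f$. Our goal is to find the number of calls that is necessary and sufficient.

\paragraph{Our approach:}
We follow the gradient flow by proximal steps of length $h$. Each subproblem is self-concordant with constant $M_h:=Mh^{(3-\nu)/2}$. The main observation is that one Newton step carries the solution of a subproblem to that of the next as soon as the displacement is at most about $1/M_h$ in the \emph{unregularized} seminorm $\norm{\cdot}_x$. The Euclidean size of the displacement does not matter.

The following informal count explains the exponent. Along the flow, $\norm{\dot x}_x^2=-\frac12\frac{d}{dt}\norm{\nabla f(x)}_2^2$, so the squared displacements telescope. If $n$ steps cover a time interval of length $R^2/\Delta$, then an average step has squared length about $\Delta/n^2$. This is below $1/M_h^2$ when $n^{5-\nu}\ge K^2$.

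\paragraph{Our contribution:}
Our results are the following.
\begin{itemize}
\item[(a)] For $2<\nu<3$, we give a method for \eqref{eq:prob} that needs $O(K^{2/(5-\nu)}+\ln L)$ calls. It does not use $R$, $\Delta$, or $\eps$. It requires no strong convexity, nondegenerate Hessian, or bounded sublevel set.
\item[(b)] We prove that this bound is optimal among deterministic methods, up to a factor depending only on $\nu$.
\item[(c)] For $\nu=3$, we prove the lower bound $\Omega(M^2\Delta+\ln L)$. Hence, in terms of the initial gap, the damped Newton method is optimal for self-concordant functions.
\item[(d)] For $\nu=2$, the method in (a) lowers the best known bound, $K^{2/3}L$ times logarithmic factors, to $(KL)^{2/3}$ when $L\le K^2$ and to $L/\Lambda$ when $L\ge K^2$. The second bound is optimal. The first is optimal up to a factor $\Lambda^{2/3}$, and we do not close this gap.
\end{itemize}

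\paragraph{Summary of complexity bounds:}
Table~\ref{tbl} collects these statements.
\begin{table}[ht]
\centering
\caption{Numbers of oracle calls, up to factors depending only on $\nu$}\label{tbl}
\smallskip
\begin{tabular}{l|l|l|l}\toprule
Range & Earlier upper bound & Theorem~\ref{th:upper} (upper) & Theorem~\ref{th:lower} (lower)\\\midrule
$\nu=2$, $L\le K^2$ & $K^{2/3}L\times$ logs \cite{Ball,Doikov} & $(KL)^{2/3}$ & $(KL/\Lambda)^{2/3}$\\
$\nu=2$, $L\ge K^2$ & $K^{2/3}L\times$ logs \cite{Ball,Doikov} & $L/\Lambda$ & $L/\Lambda$\\
$2<\nu<3$ & none known to us & $K^{\frac{2}{5-\nu}}+\ln L$ & $K^{\frac{2}{5-\nu}}+\ln L$\\
$\nu=3$ & $K^2+\ln L$ \cite{NN94} & -- & $K^2+\ln L$\\\bottomrule
\end{tabular}
\end{table}

\paragraph{Related work:}
For $\nu=2$, global linear rates were obtained in \cite{KSJ,MBR,Doikov}. Carmon et al.\ \cite{Ball} reached the factor $K^{2/3}$ by applying Monteiro--Svaiter acceleration \cite{MS} to a ball optimization oracle; see \cite{Adaptive,Doikov} for refinements and \cite{ABS} for width-reduced methods on structured problems. The lower bound in \cite{Ball} concerns the ball oracle on nonsmooth functions, not the class \eqref{eq:gsc}.

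For $2<\nu<3$, the homotopy methods of \cite{TLT} converge linearly under additional assumptions. In \cite{SJD}, rates polynomial in $1/\eps$ are proved under a condition modeled on \eqref{eq:gsc}.

For $\nu=3$, Dvurechensky and Nesterov \cite{DN} analyze a path-following scheme. Its bound is $\sqrt{M^2\Delta}$ times the square root of a logarithm that involves the diameter of the initial sublevel set. Result (c) shows that this logarithm cannot be removed. Their work and \cite{Doikov} are the closest to our upper bound.

We use several known ideas. A quadratic regularizer turns \eqref{eq:gsc} into standard self-concordance \cite[Proposition 4]{STD}. For $\nu=2$, a bound on the Newton residual by the squared local norm appears in \cite{Doikov}. Our outer loop is the proximal point method \cite{Rock,Guler}, with errors measured by $\eps$-subgradients as in \cite{SS}. Our lower bounds use the resisting-oracle technique \cite{NY,CDHS}, and the $\ln L$ term adapts a construction of Arjevani, Shamir, and Shiff \cite{ASS}.

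\paragraph{Paper organization:}
Section~\ref{sec:theory} develops the estimates that we need. Section~\ref{sec:upper} presents the method and its complexity. Section~\ref{sec:lower} states the lower bounds. The two main theorems are proved in the appendix.

\section{Key estimates for generalized self-concordant functions}\label{sec:theory}
\paragraph{Notation:}
We put $\theta:=\nu-2$ and $\tau:=10^{-2}$. The letters $c$ and $C$ denote positive constants that depend only on $\nu$ and may change from line to line. We write $s\in\partial_\epsilon F(x)$ if $F(u)\ge F(x)+\ip{s,u-x}-\epsilon$ for all $u$.

In this section we fix $h>0$ and a number $\mu\ge M_h:=Mh^{(1-\theta)/2}$. We define $\norm{u}_{x,h}^2:=\norm{u}_x^2+\norm{u}_2^2/h$ and denote the dual norm by $\norm{\cdot}^*_{x,h}$. For $x,z\in\dom f$, let
\[
\rho(x,z):=\mu\ip{\nabla f(z)-\nabla f(x),z-x}^{1/2},\qquad E(x,z):=\nabla f(z)-\nabla f(x)-\nabla^2f(x)(z-x).
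\]
With $x_t:=x+t(z-x)$, we have $\rho(x,z)^2=\mu^2\int_0^1\norm{z-x}_{x_t}^2dt$.

\subsection{Bounds on local norms and on the gradient map}
Since $\norm{w}_x^\theta\norm{w}_2^{1-\theta}\le h^{(1-\theta)/2}\norm{w}_{x,h}$, polarizing \eqref{eq:gsc} in $u$ gives
\begin{equation}\label{eq:tri}
|\nabla^3f(x)[u,v,w]|\le\mu\norm{u}_x\norm{v}_x\norm{w}_{x,h}.
\end{equation}
The left-hand side is symmetric, so we may choose which argument carries the regularized norm.

In particular, $\varphi_y:=f+\frac1{2h}\norm{\cdot-y}_2^2$ is self-concordant with constant $\mu$. We recall the following facts from \cite[Theorems 4.1.5--4.1.7]{Nes04}, where $x\in\dom f$ and $r:=\mu\norm{z-x}_{x,h}$. If $r<2$, then $z\in\dom f$ and $\norm{u}_{x_t,h}\le\norm{u}_{x,h}/(1-tr/2)$ for $t\in[0,1]$. For any $z\in\dom f$,
\begin{equation}\label{eq:sc}
\ip{\nabla\varphi_y(z)-\nabla\varphi_y(x),z-x}\ge\frac{\mu^{-2}r^2}{1+r/2},\qquad
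\varphi_y(z)-\varphi_y(x)-\ip{\nabla\varphi_y(x),z-x}\ge\frac{\mu^{-2}r^2}{2+r}.
\end{equation}

\begin{proposition}[Bounds along a segment]\label{pr:seg}
Let $x,z\in\dom f$, $\rho:=\rho(x,z)$, and $t,t'\in[0,1]$.
\begin{itemize}
\item[(a)] If $r:=\mu\norm{z-x}_{x,h}<2$, then $\norm{u}_{x_t}\le\norm{u}_x/(1-r/2)$ for all $u$. In particular, $\rho\le r/(1-r/2)$.
\item[(b)] $\norm{u}_{x_t,h}\le e^{\ell/2}\norm{u}_{x_{t'},h}$ for all $u$, where $\ell:=\mu\int_0^1\norm{z-x}_{x_t}dt\le\rho$.
\item[(c)] $\mu\norm{E(x,z)}^*_{x_t,h}\le\rho^2e^{\rho/2}$.
\item[(d)] If $r:=e^{\rho/2}\mu\norm{z'-z}_{z,h}<2$, then $z'\in\dom f$ and $\rho(x,z')\le(\rho+r)/(1-r/2)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $v:=z-x$.

(a) By \eqref{eq:tri}, $\frac{d}{dt}\norm{u}_{x_t}^2\le\mu\norm{v}_{x_t,h}\norm{u}_{x_t}^2\le\frac{r}{1-tr/2}\norm{u}_{x_t}^2$. Gr\"onwall's inequality gives the claim.

(b) Applying \eqref{eq:tri} with $u$ as the last argument, we get $|\frac{d}{dt}\norm{u}_{x_t,h}^2|\le\mu\norm{v}_{x_t}\norm{u}_{x_t,h}^2$. We integrate this inequality. The bound $\ell\le\rho$ is the Cauchy--Schwarz inequality.

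(c) By Taylor's formula and \eqref{eq:tri},
\[
\mu\ip{E(x,z),u}=\mu\int_0^1(1-t)\nabla^3f(x_t)[v,v,u]\,dt\le\rho^2\max_{t\in[0,1]}\norm{u}_{x_t,h}.
\]
It remains to apply (b).

(d) By (b), $\mu\norm{z'-z}_{x_t,h}\le r$ for every $t$. Hence $x_t':=x_t+t(z'-z)=x+t(z'-x)$ lies in $\dom f$, and (a) gives $\mu\norm{z'-x}_{x_t'}\le(\mu\norm{v}_{x_t}+r)/(1-r/2)$. We conclude by taking norms in $L^2[0,1]$.
\end{proof}

\subsection{The regularized proximal Newton step}
For a center $y\in\R^p$, let $P(y)$ be the minimizer of $\varphi_y+g$. Then $G(y):=(y-P(y))/h\in\partial F(P(y))$. The proximal Newton step for this subproblem, taken from $x\in\dom f$, is
\begin{equation}\label{eq:newton}
N_y(x):=\arg\min_z\Big\{\ip{\nabla f(x),z-x}+\tfrac12\norm{z-x}_x^2+\tfrac1{2h}\norm{z-y}_2^2+g(z)\Big\}.
\end{equation}
The point $z=N_y(x)$ is characterized by
\begin{equation}\label{eq:opt}
(y-z)/h-\nabla f(x)-\nabla^2f(x)(z-x)\in\partial g(z).
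\end{equation}
Let $r_y(x):=\mu\norm{x-P(y)}_{P(y),h}$. We say that $x$ is \emph{centered at $y$} if $r_y(x)\le\tau$.

\begin{proposition}[Centering]\label{pr:newton}
Let $x\in\dom f$ and $z:=N_y(x)$.
\begin{itemize}
\item[(a)] $r_y(z)\le\rho^2e^\rho$, where $\rho:=\rho(x,P(y))$. If $x$ is centered at $y$, then $r_y(z)\le1.1\,r_y(x)^2$.
\item[(b)] If $z\in\dom f$ and $\mu\norm{E(x,z)}^*_{z,h}\le\tau/2$, then $z$ is centered at $y$.
\item[(c)] If $s:=(y-x)/h\in\partial_\epsilon F(x)$, then $h\norm{s-G(y)}_2^2\le\epsilon$. If also $\mu^2\epsilon\le\tau^2/3$, then $x$ is centered at $y$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $P:=P(y)$, so that $-\nabla\varphi_y(P)\in\partial g(P)$.

(a) This inclusion, \eqref{eq:opt}, and the monotonicity of $\partial g$ give $\norm{z-P}_{x,h}^2\le\ip{E(x,P),z-P}$. The first claim follows from Proposition~\ref{pr:seg}(b,c). The second then follows from Proposition~\ref{pr:seg}(a).

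(b) By \eqref{eq:opt}, $E(x,z)-\nabla\varphi_y(z)\in\partial g(z)$. Hence $\ip{\nabla\varphi_y(z)-\nabla\varphi_y(P),z-P}\le\ip{E(x,z),z-P}$. By \eqref{eq:sc}, the number $r:=\mu\norm{z-P}_{z,h}$ satisfies $r/(1+r/2)\le\tau/2$. Therefore $r_y(z)\le r/(1-r/2)\le\tau$.

(c) Adding the two subgradient inequalities gives $\ip{s-G(y),x-P}\ge-\epsilon$, and $x-P=-h(s-G(y))$. This proves the first claim. Next, $0\in\partial_\epsilon(\varphi_y+g)(x)$, so $(\varphi_y+g)(x)-(\varphi_y+g)(P)\le\epsilon$. By \eqref{eq:sc}, $r_y(x)^2/(2+r_y(x))\le\mu^2\epsilon\le\tau^2/3$, and thus $r_y(x)\le\tau$.
\end{proof}

A short Newton step also produces an $\epsilon$-subgradient. This will keep the errors of the outer loop from accumulating.

\begin{proposition}[Approximate subgradients]\label{pr:eps}
Let $x\in\dom f$, $z:=N_y(x)$, and $d:=z-x$. If $\mu\norm{d}_{x,h}\le1/5$, then $(y-z)/h\in\partial_\epsilon F(z)$ with $\epsilon:=7\norm{d}_{x,h}^2$.
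\end{proposition}

\begin{proof}
Let $H:=\nabla^2f(x)$ and $D(u):=f(u)-f(x)-\ip{\nabla f(x),u-x}$. We claim that
\begin{equation}\label{eq:claim}
\ip{Hd,u-x}\le D(u)+\epsilon\qquad\text{for all }u\in\dom f.
\end{equation}
Put $v:=u-x$ and $u_t:=x+tv$, so that $D:=D(u)=\int_0^1(1-t)\norm{v}_{u_t}^2dt$. Then $\int_0^{1/2}\norm{v}_{u_t}dt\le\sqrt D$ and $\int_0^{1/2}(\frac12-t)\norm{v}_{u_t}^2dt\le D/2$. Integration by parts gives
\[
\tfrac12\ip{Hv,d}=\int_0^{1/2}\ip{\nabla^2f(u_t)v,d}\,dt-\int_0^{1/2}(\tfrac12-t)\nabla^3f(u_t)[v,v,d]\,dt.
\]
By \eqref{eq:tri} and Proposition~\ref{pr:seg}(b) on the segment $[x,u_{1/2}]$, we obtain
\[
\ip{Hd,v}\le e^{\mu\sqrt D/2}\norm{d}_{x,h}\big(2\sqrt D+\mu D\big).
\]
If $\mu^2D\le1$, this is at most $5\norm{d}_{x,h}\sqrt D\le D+\epsilon$. Otherwise, choose $t\in(0,1)$ with $\mu^2D(u_t)=1$. The same bound at $u_t$ and the convexity of $D(\cdot)$ give $t\ip{Hd,v}\le5\norm{d}_{x,h}/\mu\le D(u_t)\le tD(u)$. This proves \eqref{eq:claim}.

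By Proposition~\ref{pr:seg}(a), $D(z)\le\norm{d}_x^2$, that is, $f(z)\le f(x)+\ip{\nabla f(x)+Hd,d}$. Together with \eqref{eq:claim}, this shows $\nabla f(x)+Hd\in\partial_\epsilon f(z)$. Adding \eqref{eq:opt} finishes the proof.
\end{proof}

\subsection{Moving the center}
The following recursive procedure moves the center from $y$ to $y'$.
\begin{quote}
$\textsc{Track}(x,y,y')$: Compute $z:=N_{y'}(x)$ and call the oracle at $z$. If $z\in\dom f$ and $\mu\norm{E(x,z)}^*_{z,h}\le\tau/2$, return $z$. Otherwise, set $\bar y:=(y+y')/2$ and return $\textsc{Track}(\textsc{Track}(x,y,\bar y),\bar y,y')$.
\end{quote}
Its cost is governed by
\[
B(y,y'):=\ip{G(y')-G(y),P(y')-P(y)}\ge\mu^{-2}\rho(P(y),P(y'))^2,
\]
where the inequality follows from the monotonicity of $\partial g$.

\begin{proposition}[Cost of tracking]\label{pr:track}
If $x$ is centered at $y$, then $\textsc{Track}(x,y,y')$ returns a point centered at $y'$ after at most $1+4\mu^2B(y,y')/\tau^2$ oracle calls.
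\end{proposition}

\begin{proof}
An accepted point is centered by Proposition~\ref{pr:newton}(b). Hence every recursive call starts from a centered point.

We first show that the test is passed if $\mu^2B(y,y')\le\tau^2$. In that case $\rho(P(y'),P(y))\le\tau$, and Proposition~\ref{pr:seg}(d) gives $\rho(P(y'),x)\le2.1\tau$. By Proposition~\ref{pr:newton}(a), $r_{y'}(z)\le5\tau^2$. A second use of Proposition~\ref{pr:seg}(d) gives $z\in\dom f$ and $\rho(x,z)\le2.2\tau$. By Proposition~\ref{pr:seg}(c), $\mu\norm{E(x,z)}^*_{z,h}\le5\tau^2\le\tau/2$.

Next, let $d_1:=P(\bar y)-P(y)$ and $d_2:=P(y')-P(\bar y)$. We have $hB(y,y')=\ip{y'-y,d_1+d_2}-\norm{d_1+d_2}_2^2$, while
\[
hB(y,\bar y)+hB(\bar y,y')=\tfrac12\ip{y'-y,d_1+d_2}-\norm{d_1}_2^2-\norm{d_2}_2^2\le\tfrac h2B(y,y').
\]
Thus the sum of $B$ over all dyadic subsegments of $[y,y']$, of all depths, is at most $2B(y,y')$. At most $2\mu^2B(y,y')/\tau^2$ tests can therefore fail, and each failure creates two new tests.
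\end{proof}

\section{Composite generalized self-concordant minimization}\label{sec:upper}
In this section, $\nu\in[2,3)$. Algorithm~\ref{alg} works in stages. Stage $j$ starts from a point $z^j$, an approximate subgradient $s^j$, a time scale $T_j$, and a length scale $a_j$. It performs $n_j$ proximal steps of total length $T_{j+1}$.

To choose $T_0$, we use the decrease of the first model,
\[
\pi(h):=-\min_z\Big\{\ip{\nabla f(x^0),z-x^0}+\tfrac12\norm{z-x^0}_{x^0,h}^2+g(z)-g(x^0)\Big\}.
\]
We may assume that $x^0$ is not optimal. Then $\pi$ is positive, continuous, and nondecreasing, so $M_h^2\pi(h)$ increases from $0$ to $\infty$. A suitable $T_0$ can thus be found by bisection, using only the oracle answer at $x^0$.

\begin{algorithm}[ht]
\caption{(\emph{Path-following proximal Newton algorithm})}\label{alg}
\begin{algorithmic}[1]
\State \textbf{Inputs:} $x^0\in\dom F$, $M>0$, and $\nu=2+\theta\in[2,3)$.
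\State \textbf{Initialization:} Choose $T_0$ with $\tau^2/400\le M_{T_0}^2\pi(T_0)\le\tau^2/100$. With $h:=T_0$, set
\Statex \qquad $z^0:=N_{x^0}(x^0)$, \quad $s^0:=(x^0-z^0)/T_0$, \quad $a_0:=T_0^{\theta/2}/(2M)$.
\For{$j=0,1,\dots$}
\State $\kappa_j:=M^2a_j^2T_j^{-\theta}$, \quad $\sigma_j:=\max\{2,\kappa_j^{-1/4}\}$, \quad $T_{j+1}:=\sigma_jT_j$.
\State $n_j:=\lceil(\sigma_j^2\kappa_j)^{1/(3-\theta)}\rceil$, \quad $\delta_j:=\sigma_ja_j^2/(T_jn_j^2)$, \quad $h:=T_{j+1}/n_j$, \quad $\mu:=\delta_j^{-1/2}$.
\State $y_0:=z^j$, \quad $y_{-1}:=z^j+hs^j$.
\For{$i=0,\dots,n_j-1$}
\State $x:=\textsc{Track}(y_i,y_{i-1},y_i)$, \quad $y_{i+1}:=N_{y_i}(N_{y_i}(x))$.
\EndFor
\State $z^{j+1}:=y_{n_j}$, \quad $s^{j+1}:=(y_{n_j-1}-y_{n_j})/h$, \quad $a_{j+1}:=\max\{T_{j+1}\norm{s^{j+1}}_2,\ a_j/2\}$.
\EndFor
\end{algorithmic}
\end{algorithm}

The next theorem is our main upper bound; its proof is in Appendix~\ref{ap:upper}. The assumption $K\ge1$ can always be met by enlarging $R$.

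\begin{theorem}\label{th:upper}
Let $\nu\in[2,3)$, $K\ge1$, and $L\ge4$. Algorithm~\ref{alg} is well defined, and the number of oracle calls it makes before producing an $\eps$-solution $z^j$ of \eqref{eq:prob} is at most
\begin{itemize}
\item[(a)] $C(KL)^{2/3}$ if $\nu=2$ and $L\le K^2$, and $CL/\Lambda$ if $\nu=2$ and $L\ge K^2$;
\item[(b)] $C\big(K^{\frac2{5-\nu}}+\ln L\big)$ if $2<\nu<3$.
\end{itemize}
\end{theorem}

\paragraph{Per-iteration complexity:}
After the initialization, each oracle call comes with one subproblem \eqref{eq:newton} and at most one linear system for the dual norm in the test. When $g=0$, \eqref{eq:newton} is itself a linear system with matrix $\nabla^2f(x)+h^{-1}\mathbb{I}$. The cost per call is thus of the same order as for the methods in \cite{STD}.

\begin{example}
The loss $t^{-q}$, $q>0$, used in distance-weighted discrimination has order $\nu=\frac{2(q+3)}{q+2}$ \cite[Table 2]{STD}. Theorem~\ref{th:upper} gives $O(K^{\frac{2q+4}{3q+4}}+\ln L)$ calls. For $q=1$, the exponent is $6/7$.
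\end{example}

\section{Lower complexity bounds}\label{sec:lower}
We now take $g=0$ and $x^0=0$. Let $\Cx_\nu$ be the smallest $k$ with the following property. In every dimension, some deterministic method finds an $\eps$-solution, after at most $k$ oracle calls, for every closed $f$ that satisfies \eqref{eq:gsc} and the bounds $R$ and $\Delta$. The method may know $M$, $\nu$, $R$, $\Delta$, and $\eps$, and it may query any point. The following theorem is proved in Appendix~\ref{ap:lower}.

\begin{theorem}\label{th:lower}
For every $\nu\in[2,3]$ there are $K_0,c>0$ such that, for all $K\ge K_0$ and $L\ge4$:
\begin{itemize}
\item[(a)] if $\nu=2$, then $\Cx_2\ge c(KL/\Lambda)^{2/3}$ when $L\le K^2$, and $\Cx_2\ge cL/\Lambda$ when $L\ge K^2$;
\item[(b)] if $2<\nu<3$, then $\Cx_\nu\ge c\big(K^{\frac2{5-\nu}}+\ln L\big)$;
\item[(c)] if $\nu=3$, then $\Cx_3\ge c(K^2+\ln L)$.
\end{itemize}
These bounds remain valid if $\dom f$ is known in advance and the oracle returns all derivatives of $f$.
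\end{theorem}

For $\nu=3$, the damped Newton method needs $O(M^2\Delta+\ln L)$ calls when $K\ge1$; see \cite[Section 4.1.5]{Nes04}. (If the Hessian is singular, then $f$ is constant along its kernel, and one works on the orthogonal complement.) Combining this with Theorems~\ref{th:upper} and \ref{th:lower} determines the complexity for all $\nu>2$.

\begin{corollary}
For $K\ge K_0$ and $L\ge4$, up to factors depending only on $\nu$,
\[
\Cx_\nu\asymp\big(MR^{3-\nu}\Delta^{\frac{\nu-2}2}\big)^{\frac2{5-\nu}}+\ln\ln\frac\Delta\eps\quad(2<\nu<3),\qquad
\Cx_3\asymp M^2\Delta+\ln\ln\frac\Delta\eps .
\]
\end{corollary}

The exponent of $K$ tends to $1$ as $\nu\uparrow3$, but it equals $2$ at $\nu=3$. This is possible because the constants depend on $\nu$. At $\nu=3$ the class is affine invariant and $R$ gives no information. Our hard function for that case has its minimizer exponentially far away in the local norm at $x^0$.

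\section{Conclusion}
We have found the deterministic oracle complexity of generalized self-concordant minimization, up to constant factors, for $2<\nu\le3$, and for $\nu=2$ when $L\ge K^2$. For $\nu=2$ and $L\le K^2$, our bounds differ by the factor $(1+\ln(K^2/L))^{2/3}$, and we do not know which one is sharp. Our lower bounds use a dimension of order $\Cx_\nu^2$ and do not cover randomized methods. We have neither optimized the constants of Algorithm~\ref{alg} nor tested it numerically.

\appendix
\section{Appendix: The proofs of the main theorems}
\subsection{Technical lemma: One stage of Algorithm~\ref{alg}}
Let $F_j:=F(z^j)$, $R_j:=\norm{z^j-x^\star}_2$, and $\beta^2:=44\tau^4$. The algorithm maintains the invariant
\begin{equation}\label{eq:inv}
T_j\norm{s^j}_2\le a_j\qquad\text{and}\qquad s^j\in\partial_{\tau^2\delta_j/3}F(z^j).
\end{equation}

\begin{lemma}\label{le:stage}
Suppose that \eqref{eq:inv} holds for $j$. Then stage $j$ is well defined and makes at most $Cn_j$ oracle calls, and \eqref{eq:inv} holds for $j+1$. Moreover, for some $m_j\ge0$,
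\begin{align}
F_{j+1}+T_{j+1}m_j^2&\le F_j+\beta^2a_j^2/T_{j+1},\label{eq:L1}\\
R_{j+1}^2+2T_{j+1}(F_{j+1}-F^\star)+T_{j+1}^2m_j^2&\le R_j^2+2\beta^2a_j^2,\label{eq:L2}\\
a_{j+1}^2&\le a_j^2/4+2T_{j+1}^2m_j^2.\label{eq:L3}
\end{align}
\end{lemma}

\begin{proof}
We drop the index $j$ and write $+$ for $j+1$. Let $\gamma:=M_h^2\delta=\sigma^{2-\theta}\kappa/n^{3-\theta}$. If $\sigma=2$, then $\gamma\le1$ by the choice of $n$. If $\sigma>2$, then $\sigma^2\kappa=\sigma^{-2}$ and $n=1$. In both cases $\gamma\le4/\sigma^2\le1$. In particular, $\mu\ge M_h$.

\emph{Accuracy of the steps.} For $0\le i\le n$, let $s_i:=(y_{i-1}-y_i)/h$. Put $\epsilon_0:=\tau^2\delta/3$ and, for $i\ge1$,
\[
\epsilon_i:=\bar\epsilon:=\beta^2\delta/\sigma^2=\beta^2a^2/(T_+n^2)\le\epsilon_0 .
\]
We show by induction that $s_i\in\partial_{\epsilon_i}F(y_i)$. For $i=0$ this is \eqref{eq:inv}. Suppose it holds for $i$. By Proposition~\ref{pr:newton}(c), $y_i$ is centered at $y_{i-1}$, so \textsc{Track} returns a point $x$ centered at $y_i$.

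We now use Section~\ref{sec:theory} with the constant $M_h=\mu\sqrt\gamma$ in place of $\mu$. With this constant, $r_{y_i}(x)\le\tau\sqrt\gamma$. By Proposition~\ref{pr:newton}(a), the point $x':=N_{y_i}(x)$ satisfies $r_{y_i}(x')\le1.1\tau^2\gamma$, and $r_{y_i}(y_{i+1})\le1.1\,r_{y_i}(x')^2$. Hence $M_h\norm{y_{i+1}-x'}_{x',h}\le1.2\tau^2\gamma$. Proposition~\ref{pr:eps} gives $s_{i+1}\in\partial_\epsilon F(y_{i+1})$ with $\epsilon\le11\tau^4\gamma\delta\le\bar\epsilon$, as required.

\emph{Cost.} Let $P_i:=P(y_{i-1})$, $G_i:=G(y_{i-1})$, and $B_i:=B(y_{i-1},y_i)\ge0$. By Proposition~\ref{pr:newton}(c), $h\norm{s_i-G_i}_2^2\le\epsilon_i$. Since $P_{i+1}-P_i=-hG_{i+1}-h(s_i-G_i)$, we have
\begin{align}
B_i&=\tfrac h2\big(\norm{G_i}_2^2-\norm{G_{i+1}}_2^2-\norm{G_i-G_{i+1}}_2^2\big)+h\ip{G_i-G_{i+1},s_i-G_i}\notag\\
&\le\tfrac h2\big(\norm{G_i}_2^2-\norm{G_{i+1}}_2^2\big)+\tfrac12\epsilon_i.\label{eq:tele}
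\end{align}
Note that $n\delta/h=a^2/T^2$. Thus $\norm{G_0}_2\le(1+\tau)a/T$, and summing \eqref{eq:tele} gives $\sum_{i<n}B_i\le n\delta$. By Proposition~\ref{pr:track}, the stage makes at most $(3+4/\tau^2)n$ calls.

Since $B_i\ge0$, \eqref{eq:tele} also gives $\norm{G_n}_2^2\le\norm{G_i}_2^2+n\epsilon_i/h$. Therefore $\norm{s_n}_2\le\norm{s_i}_2+3\sqrt{n\epsilon_i/h}$ for every $i$. Taking $i=0$, and then $i\ge1$, we obtain
\begin{equation}\label{eq:sn}
\norm{s_n}_2\le2a/T\qquad\text{and}\qquad\norm{s_n}_2\le m+3\beta a/T_+,\quad\text{where }m:=\min_{1\le i\le n}\norm{s_i}_2 .
\end{equation}

\emph{The invariant.} The first part of \eqref{eq:inv} holds by the definition of $a_+$. By \eqref{eq:sn}, $a_+\le2\sigma a$, so $\kappa_+\le4\sigma^2\kappa$. If $\sigma_+>2$, then $n_+=1$. Otherwise $n_+\le\lceil(16\sigma^2\kappa)^{1/(3-\theta)}\rceil\le4n$. As $a_+\ge a/2$, we get $\delta_+\ge a^2/(32T_+n^2)$. Hence $\bar\epsilon\le32\beta^2\delta_+\le\tau^2\delta_+/3$.

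\emph{Descent.} For $i\ge1$, the $\bar\epsilon$-subgradient inequality at $y_i$, tested at $y_{i-1}$ and at $x^\star$, gives
\begin{align*}
F(y_{i-1})&\ge F(y_i)+hm^2-\bar\epsilon,\\
\norm{y_{i-1}-x^\star}_2^2&\ge\norm{y_i-x^\star}_2^2+2h\big(F(y_i)-F^\star-\bar\epsilon\big)+h^2m^2 .
\end{align*}
The first line yields $F(y_i)\ge F_++(n-i)(hm^2-\bar\epsilon)$, and $i=0$ gives \eqref{eq:L1}. Inserting this bound into the second line and summing over $i$ gives
\[
R_j^2\ge R_+^2+2T_+(F_+-F^\star)+T_+^2m^2-(n+1)T_+\bar\epsilon,
\]
which implies \eqref{eq:L2}. Finally, \eqref{eq:L3} follows from \eqref{eq:sn} and $18\beta^2\le1/4$.
\end{proof}

\subsection{The proof of Theorem~\ref{th:upper}: Complexity of Algorithm~\ref{alg}}\label{ap:upper}
\paragraph{The initialization:}
Let $d:=z^0-x^0$ and $h=T_0$. By strong convexity of the model, $\norm{d}_{x^0,h}^2\le2\pi(h)\le\tau^2/(50M_h^2)$. We have $\kappa_0=1/4$, $\sigma_0=2$, $n_0=1$, and $\delta_0=1/(2M_h^2)$. Hence $\norm{d}_2\le a_0$, and Proposition~\ref{pr:eps} gives \eqref{eq:inv} for $j=0$. By Proposition~\ref{pr:seg}(a), $F_0\le F(x^0)-\pi(h)/2$, so $\pi(h)\le2\Delta$. Consequently,
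\[
F_0-F^\star\le\Delta,\qquad R_0\le R+a_0,\qquad a_0^2/T_0=1/(4M_h^2)\le C\Delta .
\]

\paragraph{Three global estimates:}
By Lemma~\ref{le:stage}, all stages are well defined. With $q:=1/(3-\theta)$, stage $j$ makes at most $C(1+\kappa_j^q)$ calls.

Sum \eqref{eq:L3} over finitely many stages and use \eqref{eq:L2}. Do the same with \eqref{eq:L3} divided by $T_{j+1}$ and \eqref{eq:L1}. Since $1/4+4\beta^2\le1/2$, we obtain
\[
\sum_ja_j^2\le2a_0^2+4R_0^2\le C(R^2+a_0^2),\qquad\sum_j\frac{a_j^2}{T_j}\le\frac{2a_0^2}{T_0}+4\Delta\le C\Delta .
\]
Put $T_\star:=R^2/\Delta$ and $\bar T:=\max\{T_0,T_\star\}$. Then $K^2=M^2\Delta T_\star^{1-\theta}=M^2R^2T_\star^{-\theta}$. Also $M^2a_0^2=T_0^\theta/4\le K^2\bar T^\theta$ and $R^2+a_0^2\le C\Delta\bar T$. The two sums and \eqref{eq:L2} therefore give
\begin{equation}\label{eq:three}
\kappa_j\le CK^2\Big(\frac{T_j}{T_\star}\Big)^{1-\theta},\qquad
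\sum_j\kappa_j\Big(\frac{T_j}{\bar T}\Big)^\theta\le CK^2,\qquad
F_j-F^\star\le C\Delta\frac{\bar T}{T_j}.
\end{equation}
It thus suffices to reach $\ln(T_j/\bar T)\ge L+C$. Recall that $T_{j+1}\ge2T_j$.

\paragraph{The stages with $T_j<\bar T$:}
If there are any, then $\bar T=T_\star$. The first bound in \eqref{eq:three} with $j=0$ shows that $(\bar T/T_0)^{1-\theta}\le CK^2$, so there are at most $C(1+\ln K)$ such stages. The same bound shows that their $\kappa_j^q$ are dominated by a geometric series. Their total cost is at most $CK^{2q}$.

\paragraph{The remaining stages for $\nu=2$:}
Here $\sum_j\kappa_j\le CK^2$. By H\"older's inequality, any $J$ stages cost at most $C(J+(KJ)^{2/3})$. By the concavity of the logarithm, $J$ consecutive stages increase $\ln T_j$ by at least
\[
\max\Big\{J\ln2,\ \frac14\sum\ln\frac1{\kappa_j}\Big\}\ge\max\Big\{J\ln2,\ \frac J4\ln\frac J{CK^2}\Big\}.
\]
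If $L\le K^2$, we take $J$ of order $L$, and the cost is at most $C(KL)^{2/3}$.

If $L\ge K^2$, we take $J=\lceil C_1L/\Lambda\rceil$ with a large constant $C_1$. Since $L/K^2=e^{\Lambda-1}$, we have $J/(CK^2)\ge e^{\Lambda/2}$. The increase is then at least $C_1L/8$, which is enough. As $J\ge K^2$, the cost is at most $CJ$. This proves (a).

\paragraph{The remaining stages for $2<\nu<3$:}
By \eqref{eq:three}, $\kappa_j\le(T^\dagger/T_j)^\theta$, where $T^\dagger:=(CK^2)^{1/\theta}\bar T\ge\bar T$. There are at most $C(1+\ln K)$ stages with $\bar T\le T_j<2T^\dagger$, and their $\kappa_j^q$ sum to at most $CK^{2q}$. Every later stage makes at most $C$ calls. Since $\sigma_j\ge\kappa_j^{-1/4}$, it satisfies
\[
\ln(T_{j+1}/T^\dagger)\ge(1+\theta/4)\ln(T_j/T^\dagger).
\]
Hence $C\ln L$ such stages suffice. As $2q=2/(5-\nu)$, this proves (b). \qed

\subsection{Technical lemma: Hiding a chain}
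Let $\phi$ be a closed convex function of $t=(t_0,\dots,t_n)$ whose domain depends only on $t_0$. Put $Z_k:=\{t\in\dom\phi: t_k=\dots=t_n=0\}$. We call $\phi$ a \emph{chain} if there are weights $w_1,\dots,w_n>0$ with the following property. For $1\le k\le n$, near each point of $Z_k$, the function $\phi(t)-\frac12\sum_{i>k}w_it_i^2$ does not depend on $t_{k+1},\dots,t_n$.

\begin{lemma}\label{le:hide}
Let $\phi$ be an $(M',\nu)$-generalized self-concordant chain with a minimizer of norm at most $R'$, and let $\phi(0)-\phi^\star\le\Delta'$. Suppose that $K':=M'(R')^{1-\theta}(\Delta')^{\theta/2}\le K$, and that $\phi-\phi^\star>e^{-L}\Delta'$ on $Z_k$ for some $1\le k\le n$. Then $\Cx_\nu\ge k$, also when the domain is known and the oracle returns all derivatives.
\end{lemma}

\begin{proof}
Rescaling the argument and the values of $\phi$ preserves $K'$. We may therefore assume that $R'=R$, $\Delta'=\Delta$, and $M'\le M$. For unit vectors $v_1,\dots,v_n\in\R^{n+1}$, define
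\[
f(t_0,y_1,\dots,y_n):=\phi(t_0,t_1,\dots,t_n)+\frac12\sum_{i=1}^nw_i\big(\norm{y_i}_2^2-t_i^2\big),\qquad t_i:=\ip{v_i,y_i},\quad y_i\in\R^{n+1}.
\]
In suitable orthonormal coordinates, $f$ is the sum of $\phi$ and a nonnegative quadratic form in the other variables. It therefore satisfies \eqref{eq:gsc} and the bounds $R$ and $\Delta$. Its minimum is $\phi^\star$, and its domain does not depend on the $v_i$.

Regard the output of a method as its last query. Once query $l$ is announced, choose $v_l$ orthogonal to the block $y_l$ of each of the first $l$ queries. Vectors that are still undefined at the end are chosen orthogonal to the corresponding blocks of all queries. Then query $l$ has $t_l=\dots=t_n=0$. By the chain property, $f$ depends near this query only on $v_1,\dots,v_l$. So the answer is determined when it has to be given, and it is consistent with all later choices.

After fewer than $k$ calls, the output has $t_k=\dots=t_n=0$. It is not an $\eps$-solution, because $f\ge\phi(t)$.
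\end{proof}

\subsection{The proof of Theorem~\ref{th:lower}: Four hard functions}\label{ap:lower}
We apply Lemma~\ref{le:hide} to four chains, each with $\phi(0)=0$. In each case, $k$ is as large as we need once $K_0$ is large. The univariate functions $\xi$, $\omega$, and $\chi$ below are smooth and convex, and they vanish at $0$ together with their first derivatives.

\paragraph{The term $K^{2/(5-\nu)}$ for $2<\nu<3$:}
Let $n=12k$. Choose positive, even, smooth, $2$-Lipschitz functions $\eta_1$ and $\eta_2$ that equal $1$ on $[-1,1]$, with $\eta_1(r)=(18n)^{-\theta/2}$ for $|r|\ge2$ and $\eta_2(r)\ge\max\{1,|r|/2\}$. Define $\xi'':=\eta_1^{-2/\theta}$ and $\omega'':=\eta_2^{-2/\theta}$.

Differentiating shows that $\xi$ and $\omega$ are $(4/\theta,\nu)$-generalized self-concordant. Both equal $r^2/2$ on $[-1,1]$. Moreover, $\omega''\le\min\{1,4/r^2\}$, so
\[
0\le\omega(r)\le4|r|,\qquad\xi(r)\ge18n\max\{|r|-3,0\}.
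\]
Consider
\[
\phi(t):=\sum_{i=1}^n\big[\xi(t_{i-1}-t_i)+\omega(t_{i-1}+t_i)\big]+t_n^2-9nt_0 .
\]
Near $t_{i-1}=t_i=0$, the $i$th bracket equals $t_{i-1}^2+t_i^2$. Thus $\phi$ is a chain with $w_i=4$. Generalized self-concordance of order $\nu\in[2,3]$ is preserved by sums, with the largest of the constants, and by composition with a linear form $\ip{b,\cdot}$, with the extra factor $\norm{b}_2^{3-\nu}$ \cite[Propositions 1 and 2]{STD}. Hence $M'\le C$.

The point $t_i=n-i$ shows that $\phi^\star\le-\frac92n^2$. Let $V:=|t_n|+\sum_i|t_{i-1}-t_i|\ge\max_i|t_i|$. Using $t_n^2\ge18n|t_n|-81n^2$, we get $\phi\ge9nV-135n^2$. Hence we may take $R'=15n\sqrt{n+1}$ and $\Delta'=-\phi^\star\le135n^2$, which gives $K'\le Cn^{(5-\nu)/2}$.

On $Z_k$ we have $t_0\le\sum_{i\le k}|t_{i-1}-t_i|$, so $\phi\ge-27nk=-\frac94n^2\ge\phi^\star/2$. Lemma~\ref{le:hide} applies with $k=\lfloor cK^{2/(5-\nu)}\rfloor$.

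\paragraph{The term $K^2$ for $\nu=3$:}
Here each hidden coordinate will add only $O(1)$ to the initial gap. Let $n=4k$, $d_i:=t_{i-1}-2t_i$, $b_i:=t_{i-1}+2t_i$, and $S:=\max_i|d_i|$. Solving the recursion for $t_i$ gives
\begin{equation}\label{eq:lever}
t_i=2^{-i}t_0-\sum_{j\le i}2^{j-i-1}d_j,\qquad b_i=2^{2-i}t_0-(Ud)_i,
\end{equation}
where $(Ud)_i:=d_i+\sum_{j<i}2^{j-i+1}d_j$. The row and column sums of $U$ are at most $3$, so $\norm{U}\le3$.

Fix an even function $\omega$ with $\omega(r)=r^2/2$ on $[-1,1]$ and $\omega''(r)=0$ for $|r|\ge2$. With $c_0:=\omega'(2)$, we have $c_0|r|-C\le\omega(r)\le c_0|r|$.

Fix a smooth function $\zeta$ with values in $[0,1]$ that equals $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$. Put $\eta(z):=1-\zeta(z)+\zeta(z)(1+n|z|)^{-1/2}\in(0,1]$ and $\chi'':=\eta^{-2}-1$. Then $\chi=0$ on $(-\infty,\frac12]$, and $\eta$ has a Lipschitz constant $C_0\ge1$ that is independent of $n$. We have
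\begin{equation}\label{eq:chi}
|\chi'''|\le C(1+\chi'')^{3/2},\qquad\sqrt{\chi''}\le C(1+\chi'),\qquad\chi'(z)\ge\tfrac n2(z^2-1)\ \text{ for }z\ge1 .
\end{equation}
For the middle bound, note that $\eta\le2\eta(z)$ on $[z-\eta(z)/C_0,z]$, so that $\chi'(z)\ge1/(4C_0\eta(z))-1$.

Let $\psi(t_0):=\frac1n\ln(2+t_0)$, and let $A\ge1$ be a constant to be fixed below. On the half-space $t_0>-1$, define
\begin{align*}
\phi(t):={}&\sum_{i=1}^n\Big[\tfrac12d_i^2+\omega(b_i)+\chi\big(d_i-\psi(t_0)\big)+\chi\big(-d_i-\psi(t_0)\big)\Big]\\
&-c_0t_0\sum_{i=1}^n2^{2-i}-A\ln(1+t_0)+2^{-n}t_0 .
\end{align*}
This function is closed and convex, since $\psi$ is concave and $\chi$ is nondecreasing. Near $t_{i-1}=t_i=0$, the $i$th bracket equals $t_{i-1}^2+4t_i^2$. Thus $\phi$ is a chain with $w_i=10$ for $i<n$ and $w_n=8$.

\emph{Self-concordance.} Fix a direction $\dot t$, and denote derivatives along it by dots. Let $Q:=\nabla^2\phi(t)[\dot t,\dot t]$ and $\alpha:=\dot t_0/(2+t_0)$. Let $z$ range over the $2n$ expressions $\pm d_i-\psi(t_0)$. Their second and third derivatives are $\alpha^2/n$ and $-2\alpha^3/n$. Hence
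\[
Q\ge\norm{\dot d}_2^2+\alpha^2+\sum_z\Big[\chi''(z)\dot z^2+\chi'(z)\frac{\alpha^2}n\Big],\qquad\sum_z\dot z^2=2\norm{\dot d}_2^2+\frac{2\alpha^2}n\le2Q .
\]
The third derivative of the logarithmic term is at most $2Q^{3/2}$ in absolute value. That of the $\chi$-terms is
\[
\sum_z\Big[\chi'''(z)\dot z^3+3\chi''(z)\dot z\frac{\alpha^2}n-2\chi'(z)\frac{\alpha^3}n\Big].
\]
The first part is $O(Q^{3/2})$ by \eqref{eq:chi}, since $\sum_z(1+\chi'')\dot z^2\le3Q$. The second is bounded by $3\sqrt Q\sum_z\sqrt{\chi''}\,\alpha^2/n\le CQ^{3/2}$, again by \eqref{eq:chi}. The third is bounded by $2|\alpha|Q\le2Q^{3/2}$.

It remains to bound $\sum_i\omega'''(b_i)\dot b_i^3$. Only indices with $|b_i|\le2$ contribute. If there are any, let $l$ be the smallest. By \eqref{eq:lever}, $2^{-l}(2+t_0)\le2(1+S)$. This has two consequences:
\[
\sum_{i\ge l}\dot b_i^2\le C\big(4^{-l}\dot t_0^2+\norm{\dot d}_2^2\big)\le C\big((1+S)^2\alpha^2+Q\big),\qquad\psi(t_0)\le2+\ln(1+S).
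\]
One of the expressions $z$ equals $S-\psi(t_0)\ge S/2-3$. For this $z$, \eqref{eq:chi} gives $(1+S)^2\le C(1+\chi'(z)/n)$. Therefore $(1+S)^2\alpha^2\le CQ$, and the $\omega$-terms contribute $O(Q^{3/2})$.

We have shown that $|\nabla^3\phi(t)[\dot t,\dot t,\dot t]|\le CQ^{3/2}$. By \cite[Lemma 4.1.2]{Nes04}, this is equivalent to \eqref{eq:gsc} with $\nu=3$ and $M'=C$.

\emph{The gap.} From $\omega(b_i)\ge c_0b_i-C$ and \eqref{eq:lever}, we obtain
\[
\phi(t)\ge\tfrac14\norm{d}_2^2-C_1n-A\ln(1+t_0)+2^{-n}t_0,
\]
where $C_1\ge1$ does not depend on $A$. Fix $A:=10C_1$. Then $\phi$ has a minimizer, and $\Delta':=-\phi^\star\le Cn$. Thus $K'\le C\sqrt n$.

The point $t_i=2^{n-i}$ has $d=0$ and shows that $\phi^\star\le1-An\ln2$. On $Z_k$, \eqref{eq:lever} gives $t_0\le2^kS$, so $\ln(1+t_0)\le k\ln2+S$. Hence, for $n$ large, on $Z_k$ we have
\[
\phi\ge-An\Big(\frac1{10}+\frac{\ln2}4\Big)-A^2-1\ge\frac{\phi^\star}2 .
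\]
Lemma~\ref{le:hide} applies with $k=\lfloor cK^2\rfloor$.

\paragraph{The term $\ln L$ for $2<\nu\le3$:}
This chain adapts the one in \cite{ASS}. If $L<8$, the term $\ln L$ is dominated by the bounds above. Otherwise, let $n=k=\lfloor\log_2(L/4)\rfloor$. Put $a_i:=4^{-2^i}$, $W_i:=\sum_{j=i}^na_j$, and $b_i:=(a_{i-1}-a_i)/2$. Since $a_i=a_{i-1}^2$, we have $W_i\le2a_{i-1}^2\le15b_i^2$ for $i\ge1$.

Fix a function $\chi$ that vanishes on $(-\infty,1]$ and has $\chi'(2)=1$ and bounded $\chi'''$. Then
\[
\phi(t):=\frac12\norm{t}_2^2+\sum_{i=1}^nW_ib_i\,\chi\Big(\frac{t_{i-1}-t_i}{b_i}\Big)-W_0t_0
\]
is a chain with $w_i=1$. It satisfies $\nabla^2\phi\succeq\mathbb{I}$ and $|\nabla^3\phi[v,u,u]|\le C\norm{v}_2\norm{u}_2^2$, so $M'\le C$.

The gradient of $\phi$ vanishes at $(a_0,\dots,a_n)$. We may therefore take $R'=\Delta'=1$, and $K'\le K_0$. By strong convexity, $\phi-\phi^\star\ge a_k^2/2\ge2^{-L-1}>e^{-L}$ on $Z_k$. Thus $\Cx_\nu\ge\lfloor\log_2(L/4)\rfloor$. Together with the two previous bounds, this proves (b) and (c).

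\paragraph{The case $\nu=2$:}
Let $n=2k$ and $\gamma:=e^{-L/(4k)}$. Put $z:=1/(1-\gamma)$, $b:=\ln z$, $a:=bz$, and $W:=bz(z-1)$. Then $(1-\gamma)a=b$ and $\gamma(a+W)=W$.

Choose a smooth, $1$-Lipschitz function $\zeta\ge0$ that vanishes on $(-\infty,b/4]$ and is at least $b/4$ on $[3b/4,\infty)$. Let $\chi'':=e^{\lambda\zeta}-1$. For $\lambda=0$ we have $\chi'(b)=0$. For $\lambda=16$ we have $\chi'(b)\ge\frac b4(z^4-1)\ge W$. We fix $\lambda\in[0,16]$ with $\chi'(b)=W$, and note that $|\chi'''|\le16(1+\chi'')$.

With the constant $t_{n+1}:=a$, define
\[
\phi(t):=\sum_{i=0}^n\gamma^{2i}\Big[\tfrac12t_i^2+\chi(t_i-\gamma t_{i+1})\Big]-(a+W)t_0 .
\]
This is a chain with $w_i=\gamma^{2i}$. Setting $u_{n+1}:=0$, we have
\[
|\nabla^3\phi(t)[v,u,u]|\le16\sqrt2\,\norm{v}_2\sum_i\gamma^{2i}(1+\chi'')(u_i-\gamma u_{i+1})^2\le64\sqrt2\,\norm{v}_2\norm{u}_t^2,
\]
because $\sum_i\gamma^{2i}(u_i-\gamma u_{i+1})^2\le4\sum_i\gamma^{2i}u_i^2$. Thus $M'\le C$.

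The gradient of $\phi$ vanishes at $(a,\dots,a)$. We may take $R'=a\sqrt{n+1}$ and $\Delta'=(a+W)a=a^2z$. On $Z_k$, since $\gamma^{2k}=e^{-L/2}$ and $L\ge4$,
\[
\phi-\phi^\star\ge\frac{a^2}2\sum_{i=k}^{2k}\gamma^{2i}\ge\frac{\Delta'}4e^{-L/2}\big(1-e^{-L/2}\big)>e^{-L}\Delta' .
\]

It remains to choose $k$ so that $K'\le Ca\sqrt k$ is at most $K$. If $k\ge L$, then $z\le8k/L$. If $k\le L$, then $a\le C\gamma\le Ck/L$. In both cases, $a\le C\frac kL\ln(e+\frac kL)$.
\begin{itemize}
\item If $L\le K^2$, take $k=\lfloor c(KL/\Lambda)^{2/3}\rfloor$ with $c\le1$. Then $\ln(e+k/L)\le2\Lambda$, so $K'\le Cc^{3/2}K$.
\item If $L\ge K^2$, take $k=\lfloor cL/\Lambda\rfloor$ with $c\le1/2$. Then $k\le L$ and $\gamma\le e^{-\Lambda/2}\le K/\sqrt L$, so $K'\le C\sqrt c\,K$.
\end{itemize}
For small $c$, Lemma~\ref{le:hide} applies in both cases. This proves (a). \qed

\end{document}
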